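# A short proof of the 7/4 LP bound for tree augmentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kortsarz and Nutov gave a polynomial-time algorithm for unweighted tree augmentation whose output has size at most 7/4 times the value of a certain linear program. We reprove this with three short lemmas. The algorithm buys a maximum-weight matching on the leaves, with weights that depend on the LP solution, and completes it greedily. The proof needs no classification of exceptional subtrees and no rematching, and it does not use the twin-link constraints of the LP. Small changes give the ratio 5/3 for the full LP and 11/6 for the standard cut LP.

## 1. Introduction

### The theorem

Let $T$ be a tree on a node set $V$, with $|V|\ge2$, rooted at any node $r$. Let $T_v$ be the subtree consisting of $v$ and its descendants. The set $L$ of *leaves* consists of the nodes without children.

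We are also given a set $E$ of pairs of nodes, called *links*. A link $\ell$ *covers* the edges of the tree path $P_\ell$ between its ends. A *cover* is a set of links that covers all tree edges, and we assume that $E$ is a cover. The Tree Augmentation Problem (TAP) asks for a smallest cover.

For $A\subseteq V$, let $\delta(A)$ be the set of links with exactly one end in $A$, and $E[A]$ the set of links with both ends in $A$. A link $\ell\in E[L]$ is a *twin link* if contracting $P_\ell$ creates a new leaf. The top node $s_\ell$ of $P_\ell$ is then its *stem*.

The LP of Kortsarz and Nutov [1] minimizes $x(E)$ over $x\in\mathbb R^E_{\ge0}$ subject to

$$
\begin{aligned}
x(\delta(T_v))&\ge 1 && \text{for all } v\ne r, &&(1)\\
x(\delta(a))&=1 && \text{for all } a\in L, &&(2)\\
x(E[A])&\le (|A|-1)/2 && \text{for all } A\subseteq L \text{ of odd size}, &&(3)\\
x(\delta(s_\ell))&=x_\ell && \text{for all twin links } \ell. &&(4)
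\end{aligned}
$$

Let $\tau$ be its optimal value. The *cut LP* has only the constraints (1).

In [1], constraint (3) is written as $x(\delta(A)\cup E[A])\ge\lceil |A\cap L|/2\rceil$ for all $A\subseteq V$ with $|A\cap L|$ odd. The two forms are equivalent. For $A\subseteq L$ the left side equals $|A|-x(E[A])$ by (2), and adding non-leaves to $A$ cannot decrease it.

As in [1], we take $E$ to be closed under *shadows*: any two nodes on the path of a link also form a link. This is harmless, since a shadow in a cover can be replaced by the link it came from.

**Theorem 1** (Kortsarz–Nutov [1]). *A cover of size at most $\frac74\tau$ can be computed in polynomial time.*

### Previous work

The proof in [1] fixes a matching on the leaves and repeatedly contracts "semi-closed" subtrees, paying with credits. Some of these subtrees have too little credit. A case analysis shows that they are "dangerous" three-leaf trees. A second procedure, whose analysis is taken from [5, 6], then changes the matching inside them to find a larger subtree that can be paid for. I know of no shorter published proof of Theorem 1.

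The journal paper [2] proves the ratio 7/4 for two LPs. Nutov [3] proves 7/4 for a further LP and 28/15 for the cut LP. The latter is the best upper bound I know on the integrality gap of the cut LP, and the best lower bound is 3/2 [7].

Smaller ratios are known against the integral optimum or against other relaxations. They include 3/2 [6], $3/2+\varepsilon$ [8, 9], 1.458 [10] and 1.393 [11], and a recent preprint claims 4/3 [12]. These results do not bound the solution in terms of $\tau$.

### What is new

The main contribution is the proof of Theorem 1 in Sections 2 and 3. It uses only (1)–(3). It never changes the matching, and every step of the algorithm can be paid for, so there are no deficient or dangerous trees. Section 4 derives two improvements from the same proof.

**Theorem 2.** *In polynomial time one can compute*

*(a) a cover of size at most $\frac53\tau$;*

*(b) a cover of size at most $\frac{11}{6}$ times the value of the cut LP.*

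The new idea is to let the weight of a link $\ell$ in the matching problem depend on $x_\ell$. If $x_\ell$ is large, then $\ell$ uses up the degree of its two leaves. Nearby cuts must then be covered from non-leaf nodes, which carry credit. If $x_\ell$ is small, we can lower the weight of $\ell$ with little effect on the weight of the fractional matching $x$.

The other ingredients are known. Minimal leaf-closed subtrees are due to Nagamochi [4]. Greedy contractions and the credit method come from [5, 6, 1], and Lemma 1 sharpens a degree count in [1]. Undesirable links are removed before matching in [13, 14]. In [12] they receive fixed penalties, justified by an integral optimum.

Unlike the algorithm of [1], ours solves the LP. We use two classical facts and no earlier result on TAP.

* **Matchings** (Edmonds [15]). Let $y\ge0$ be a vector on the edges of a graph. Suppose that $y$ sums to at most 1 at every vertex, and to at most $(|A|-1)/2$ inside every vertex set $A$ of odd size. Then for any real edge weights $g$, a maximum-weight matching has weight at least $\sum_e g_ey_e$. Such a matching can be found in polynomial time.
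* **Solving the LP.** The odd-set constraints (3) can be separated in polynomial time [16]. Hence the LP, with or without (4), can be solved in polynomial time [17].

## 2. The algorithm

Compute $x\ge 0$ minimizing $x(E)$ subject to (1)–(3). Then $x(E)\le\tau$.

A subtree $T_w$ *hangs from* a link $\ell$ if $w$ is not on $P_\ell$ but its parent is. For $\ell\in E[L]$, let $h_\ell$ be the number of subtrees hanging from $\ell$, and define the *gain*

$$
g_\ell=\min\Big\{\frac12,\ x_\ell+\frac{h_\ell-1}{2}\Big\}.
$$

To *buy* a link means to add it to the solution $F$ and contract the tree edges that it covers. The nodes of the current tree are thus connected subsets of $V$, which we call *blocks*. The block containing $r$ is the root, and links inside a block are ignored.

A *rooted subtree* consists of a node and all its descendants. A rooted subtree $S$ of the current tree is *closed* if no link joins a leaf of $S$ to a block outside $S$.

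> Buy a matching $M\subseteq E[L]$ of maximum total gain $g(M)$. Then, while the current tree has more than one node, perform one of the following steps.
>
> **(A)** If some link joins two leaves of the current tree, buy it.
>
> **(B)** Otherwise, take a minimal closed subtree $S$. For each leaf of $S$, select a link at that leaf whose path gets closest to the root. Buy the selected links.

In step (B), $S$ exists because the whole tree is closed. It is not a single leaf, because $E$ is a cover.

The selected links stay inside $S$, and they cover all its edges. Indeed, a smaller rooted subtree $S'\subset S$ is not closed, so one of its leaves has a link leaving $S'$. The link selected at that leaf then also leaves $S'$, and so covers the edge above $S'$. Thus step (B) merges exactly $S$ into one block.

Every step shrinks the tree, so the algorithm returns a cover in polynomial time.

## 3. Proof of Theorem 1

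Assign *credit* as follows:

* the root, and each leaf not matched by $M$, gets $1$;
* each link $\ell\in M$ gets $1-g_\ell$, which is at least $\frac12$;
* each node $v\notin L\cup\{r\}$ gets $\frac12x(\delta(v))$.

For $N\subseteq V$, let $c(N)$ be the total credit of the nodes in $N$ and the links in $M\cap E[N]$.

Call a nonempty set $N\subseteq V$ a *barrier* if it is connected in $T$ and no link covers two of the tree edges leaving $N$. A link that covers exactly one of these edges lies in $\delta(N)$. So by (1), every barrier satisfies

$$
x(\delta(N))\ \ge\ \text{the number of tree edges leaving } N. \tag{5}
$$

**Lemma 1.** *If $N$ is a barrier and $M\cap\delta(N)=\emptyset$, then $c(N)\ge1$.*

*Proof.* This is clear if $N$ contains the root, an unmatched leaf, or two links of $M$. Assume that it does not, and let $d=\sum_{v\in N\setminus L}x(\delta(v))$.

If $N$ contains no leaf, then one tree edge leaves $N$ upwards and at least one leaves it downwards. By (5), $c(N)=d/2\ge x(\delta(N))/2\ge1$.

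Otherwise, the leaves in $N$ are the two ends of a link $\ell\in M$, and $N$ contains $P_\ell$. The root is outside $N$, and so is a leaf of each subtree hanging from $\ell$. The paths from $P_\ell$ to these $h_\ell+1$ nodes are edge-disjoint, so at least $h_\ell+1$ tree edges leave $N$. By (2), each end of $\ell$ contributes at most $1-x_\ell$ to $x(\delta(N))$. Hence

$$
h_\ell+1\ \le\ x(\delta(N))\ \le\ d+2(1-x_\ell).
$$

This gives $d/2\ge x_\ell+(h_\ell-1)/2\ge g_\ell$, and so $c(N)=1-g_\ell+d/2\ge1$. ∎

Let $D=\sum_{v\notin L}x(\delta(v))$.

**Lemma 2.** $\ |F|\le |L|+\frac12D-g(M)$.

*Proof.* Once $M$ has been bought, let each block $N$ hold the credit $c(N)\ge0$. In each step (A) or (B), pool the credit of the merged blocks and pay 1 for each link bought. We show by induction that the new block is left with at least 1.

Before a step, every barrier that is a union of blocks holds at least 1. If it contains a block created by an earlier step, this follows by induction. Otherwise its credit is untouched, and Lemma 1 applies. In particular, every leaf of the current tree holds at least 1, since only one tree edge leaves it.

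Step (A) therefore pools at least 2 and pays 1.

In step (B), let $S$ have $k$ leaves, and let $N$ be the union of its other blocks. The tree edges leaving $N$ are the $k$ edges above these leaves and, if it exists, the edge above $S$. No link covers two of them, because (A) does not apply and $S$ is closed. So $N$ is a barrier, and the step pools at least $k+1$ and pays $k$. This completes the induction.

The final block holds at least 1, since $V$ is a barrier. So the steps buy at most $c(V)-1$ links, and

$$
|F|\ \le\ |M|+c(V)-1\ \le\ |M|+\big(|L|-2|M|\big)+\big(|M|-g(M)\big)+\tfrac12D. \qquad ∎
$$

**Lemma 3.** $\ \sum_{\ell\in E[L]}g_\ell x_\ell\ \ge\ \frac12x(E[L])-\frac18|L|$.

*Proof.* Define the *loss* of $\ell\in E[L]$ as

$$
x_\ell\big(\tfrac12-g_\ell\big)=\max\big\{0,\ x_\ell\big(1-\tfrac12h_\ell-x_\ell\big)\big\}.
$$

It is at most $\frac14$ if $h_\ell=0$, at most $\frac1{16}$ if $h_\ell=1$, and zero otherwise. We charge the losses to the leaves so that no leaf is charged more than $\frac18$.

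We may assume $|L|\ge2$. For a leaf $b$, let $B(b)$ be the set of leaves below the lowest ancestor of $b$ that has at least two children. Consider a link $\ell=ab\in E[L]$.

* If $h_\ell=0$, then $B(a)=B(b)=\{a,b\}$. Charge half of the loss to each end.
* If $h_\ell=1$, let $u$ be the top node of $P_\ell$. For at least one end, say $b$, nothing hangs strictly between $u$ and $b$. Then $B(b)=L\cap T_u$, so $B(b)\setminus\{a,b\}$ is the leaf set of the hanging subtree. In particular, $|B(b)|\ge3$. Charge the loss to $b$.

A leaf $b$ with $|B(b)|=2$ is charged at most once, and by at most $\frac18$.

A leaf $b$ with $|B(b)|\ge3$ is charged only by links with $h_\ell=1$. Suppose that two links $ab$ and $a'b$ charge it. Then $B(b)\setminus\{a,b\}$ and $B(b)\setminus\{a',b\}$ are distinct leaf sets of rooted subtrees, and they have the same size. They are therefore disjoint, which forces $B(b)=\{a,a',b\}$. So $b$ is charged at most twice, by at most $\frac1{16}$ each time. ∎

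*Proof of Theorem 1.* Let $X_i$ be the total $x$-value of the links with exactly $i$ ends in $L$. Then $D=X_1+2X_0$, and $|L|=2X_2+X_1$ by (2).

By (2) and (3), Edmonds' theorem applies to the restriction of $x$ to $E[L]$. With Lemma 3, it gives $g(M)\ge\frac12X_2-\frac18|L|$. Lemma 2 now yields

$$
|F|\ \le\ \tfrac98|L|+\tfrac12D-\tfrac12X_2\ =\ \tfrac74X_2+\tfrac{13}8X_1+X_0\ \le\ \tfrac74\,x(E)\ \le\ \tfrac74\,\tau. \qquad ∎
$$

## 4. Proof of Theorem 2

This section is not needed for Theorem 1.

**(a) The full LP.** Let $x$ be optimal for (1)–(4). For links with $h_\ell=0$, change the gain to $g_\ell=x_\ell/2$, which is still at most $\frac12$.

Lemma 1 remains true. Only its last case with $h_\ell=0$ needs checking. There $r\notin N$, so $\ell$ is a twin link with stem in $N$, and (4) gives $d\ge x_\ell=2g_\ell$. Hence Lemma 2 also remains true.

A link with $h_\ell=0$ now has loss $x_\ell(1-x_\ell)/2\le\frac18$. So every single charge in the proof of Lemma 3 is at most $\frac1{16}$.

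Call a set $L\cap T_v$ of size three a *triple*. Distinct triples are disjoint. By the proof of Lemma 3, a leaf that is in no triple is charged at most once.

If $b$ lies in a triple $Q$, then $B(b)\subseteq Q$, so only links inside $Q$ charge the leaves of $Q$. There are at most three such links. At most one of them has $h_\ell=0$, since such links are pairwise disjoint. So $Q$ is charged at most $\frac18+\frac2{16}=\frac14$ in total.

The total loss is therefore at most $\frac1{12}|L|$, and

$$
|F|\ \le\ \tfrac{13}{12}|L|+\tfrac12D-\tfrac12X_2\ =\ \tfrac53X_2+\tfrac{19}{12}X_1+X_0\ \le\ \tfrac53\,\tau .
$$

**(b) The cut LP.** Let $x$ be optimal for the cut LP. If a leaf $a$ with parent $p$ has $x(\delta(a))>1$, move the excess from links $az$ to their shadows $pz$, discarding it when $z=p$. This affects the coverage of no tree edge except $ap$. It changes the degree of no other leaf and does not increase $x(E)$. So we may assume (2).

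Run the algorithm of Section 2 with this $x$. Lemmas 1–3 use only (1) and (2), so they still hold. Moreover, $\frac23x$ satisfies (3), because $\frac23x(E[A])\le|A|/3\le(|A|-1)/2$ for all $A\subseteq L$ with $|A|\ge3$.

Edmonds' theorem and Lemma 3 give $g(M)\ge\frac23\big(\frac12X_2-\frac18|L|\big)$. By Lemma 2,

$$
|F|\ \le\ \tfrac{13}{12}|L|+\tfrac12D-\tfrac13X_2\ =\ \tfrac{11}6X_2+\tfrac{19}{12}X_1+X_0\ \le\ \tfrac{11}6\,x(E). \qquad ∎
$$

## References

1. G. Kortsarz and Z. Nutov. A 1.75 LP approximation for the Tree Augmentation Problem. arXiv:1507.03009, 2015.
2. G. Kortsarz and Z. Nutov. LP-relaxations for tree augmentation. *Discrete Applied Mathematics* 239 (2018), 94–105.
3. Z. Nutov. On the Tree Augmentation Problem. *ESA 2017*, 61:1–61:14. arXiv:1703.07247.
4. H. Nagamochi. An approximation for finding a smallest 2-edge-connected subgraph containing a specified spanning tree. *Discrete Applied Mathematics* 126 (2003).
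5. G. Even, J. Feldman, G. Kortsarz and Z. Nutov. A 1.8 approximation algorithm for augmenting edge-connectivity of a graph from 1 to 2. *ACM Transactions on Algorithms* 5 (2009).
6. G. Kortsarz and Z. Nutov. A simplified 1.5-approximation algorithm for augmenting edge-connectivity of a graph from 1 to 2. *ACM Transactions on Algorithms* 12 (2016). arXiv:1507.02799.
7. J. Cheriyan, H. Karloff, R. Khandekar and J. Könemann. On the integrality ratio for tree augmentation. *Operations Research Letters* 36 (2008).
8. J. Cheriyan and Z. Gao. Approximating (unweighted) tree augmentation via lift-and-project, Part II. arXiv:1507.01309.
9. S. Fiorini, M. Groß, J. Könemann and L. Sanità. Approximating weighted tree augmentation via Chvátal–Gomory cuts. *SODA 2018*.
10. F. Grandoni, C. Kalaitzis and R. Zenklusen. Improved approximation for tree augmentation: saving by rewiring. *STOC 2018*. arXiv:1804.02242.
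11. F. Cecchetto, V. Traub and R. Zenklusen. Bridging the gap between tree and connectivity augmentation: unified and stronger approaches. *STOC 2021*. arXiv:2012.00086.
12. G. Kortsarz. A 4/3 ratio approximation algorithm for the Tree Augmentation Problem by deferred local-ratio and climbing. arXiv:2601.09219, 2026.
13. Y. Maduel and Z. Nutov. Covering a laminar family by leaf to leaf links. *Discrete Applied Mathematics* 158 (2010).
14. F. Cecchetto, V. Traub and R. Zenklusen. Better-than-4/3-approximations for leaf-to-leaf tree and connectivity augmentation. arXiv:2204.06944.
15. J. Edmonds. Maximum matching and a polyhedron with 0,1-vertices. *Journal of Research of the National Bureau of Standards* 69B (1965), 125–130.
16. M. W. Padberg and M. R. Rao. Odd minimum cut-sets and b-matchings. *Mathematics of Operations Research* 7 (1982), 67–80.
17. M. Grötschel, L. Lovász and A. Schrijver. The ellipsoid method and its consequences in combinatorial optimization. *Combinatorica* 1 (1981), 169–197.
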